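\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{\bf Extinction rates for a singular diffusion equation with strong gradient absorption: all exponents and slowly decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $2N/(N+1)<p<2$ and $0<q<p/2$. Every bounded non-negative solution to
$$
\partial_tu-\Delta_pu+|\nabla u|^q=0 \ \text{ in }\ (0,\infty)\times\real^N
$$
which vanishes at a finite time $T_e$ is shown to be bounded by a multiple of $(T_e-t)^\alpha$, where $\alpha=(p-q)/(p-2q)$. When the initial condition is $o(|x|^{-q/(1-q)})$ at infinity, the matching lower bound and two-sided pointwise estimates are obtained. They hold for all such data if $q>p-1$, and for the radially non-increasing ones in the whole range of $q$. The decay assumption is sharp: for data behaving like $|x|^{-q/(1-q)}$, every exponent larger than $\alpha$ occurs as an extinction rate.
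\end{abstract}

\section{Introduction}

This paper deals with the rate at which non-negative solutions to the Cauchy problem
\begin{equation}\label{eq1}
\partial_tu-\Delta_pu+|\nabla u|^q=0 \ \text{ in } (0,\infty)\times\real^N, \qquad u(0)=u_0,
\end{equation}
die out. Here $\Delta_pu=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$, and it is assumed throughout that
\begin{equation}\label{exp}
\frac{2N}{N+1}<p<2, \qquad 0<q<\frac p2, \qquad u_0\in W^{1,\infty}(\real^N), \quad u_0\ge0, \quad u_0\not\equiv0.
\end{equation}
There is a unique non-negative viscosity solution $u$ to \eqref{eq1}, see \cite[Section~6]{IL12} and \cite[Proposition~2.1]{ILS17}. Its extinction time is $T_e:=\sup\{t\ge0: u(t)\not\equiv0\}$, and the relevant exponents are
$$
\alpha:=\frac{p-q}{p-2q}, \qquad \beta:=\frac{q-p+1}{p-2q}, \qquad \sigma:=\frac{q}{1-q}.
$$
Extending results of \cite{BLSS02,IL12,ILS17}, Iagar and Lauren\c{c}ot proved in \cite[Theorem~1.1]{IL18} that $T_e$ is finite if $u_0(x)\le C(1+|x|)^{-\sigma}$, and infinite if $u_0>0$ and $|x|^\sigma u_0(x)\to\infty$ at infinity.

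What is known about the behavior as $t\to T_e$ depends on the sign of $\beta$. For $q>p-1$, it is shown in \cite[Theorem~1.2]{IL18} that $\|u(t)\|_\infty$ and $\|u(t)\|_1$ are comparable to $(T_e-t)^\alpha$ and $(T_e-t)^{\alpha-N\beta}$, provided $u_0(x)\le C|x|^{-\alpha/\beta}$. This is a much faster decay than $|x|^{-\sigma}$. Self-similar solutions with these rates were later constructed in \cite{IL24}. For $q=p-1$, the rate and the profile are identified in \cite{IL17} for radially non-increasing data bounded by $Ce^{-|x|/(p-1)}$. For $q<p-1$, the upper bounds of \cite{ILS17} only reach the exponents $\alpha-\varepsilon$, as reported in \cite{IL18}. Two questions are accordingly left open in \cite{IL18}: whether the upper bound holds with the exponent $\alpha$ when $q<p-1$, and whether the rates persist for all data bounded by $C(1+|x|)^{-\sigma}$. We answer both, beginning with the first.

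\begin{theorem}[Upper bound]\label{th.upper}
Assume \eqref{exp} and $T_e<\infty$. There is $C>0$, depending only on $N$, $p$, $q$, and $T_e^{-\alpha}\|u_0\|_\infty$, such that
$$
\|u(t)\|_\infty\le C(T_e-t)^\alpha, \qquad t\in[0,T_e).
$$
\end{theorem}

No decay, integrability, or symmetry is required here. The lower bound, in contrast, is sensitive to the tail of $u_0$. Set
\begin{equation}\label{Tstar}
\ell:=\limsup_{|x|\to\infty}|x|^\sigma u_0(x), \qquad c_*:=(1-q)q^\sigma, \qquad T_*:=\Big(\frac{\ell}{c_*}\Big)^{1-q}.
\end{equation}
The function $c_*(T_*-t)^{1+\sigma}|x|^{-\sigma}$ solves \eqref{eq1} without the diffusion term and starts from $\ell|x|^{-\sigma}$, so $T_*$ should be thought of as the lifetime of the tail. We also define, for $y\ge0$,
$$
\Phi(y):=\Big(1+\frac{\beta}{\alpha}y\Big)_+^{-\alpha/\beta} \ \text{ if } q\ne p-1, \qquad \Phi(y):=e^{-y} \ \text{ if } q=p-1.
$$
This function decays algebraically if $q>p-1$ and has compact support if $q<p-1$.

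\begin{theorem}[Optimal extinction rates]\label{th.rate}
Assume \eqref{exp}, $\ell<\infty$, and $T_e>T_*$; the last two conditions are automatic if $u_0(x)=o(|x|^{-\sigma})$. Assume also one of the following:
\begin{itemize}
\item[(a)] $q>p-1$;
\item[(b)] $q=p-1$ and $u_0$ is compactly supported;
\item[(c)] $q\le p-1$ and $u_0$ is radially symmetric and non-increasing.
\end{itemize}
Given $t_0\in(T_*,T_e)$, there is $K\ge1$ such that, for $t\in[t_0,T_e)$, $x\in\real^N$, and $\tau=T_e-t$,
\begin{equation}\label{harnack}
\frac{\tau^\alpha}{K}\,\Phi\big(K|x|\tau^\beta\big)\le u(t,x)\le K\tau^\alpha\,\Phi\Big(\frac{|x|\tau^\beta}{K}\Big).
\end{equation}
In particular, for each $k\in[1,\infty]$, the norm $\|u(t)\|_k$ is bounded on $[t_0,T_e)$ from above and from below by positive multiples of $(T_e-t)^{\alpha-N\beta/k}$.
\end{theorem}

Case (a) contains \cite[Theorem~1.2]{IL18} and gives a positive answer to the second question for all subcritical tails. For the critical tail the answer is negative, and the assumption $T_e>T_*$ cannot be dropped.

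\begin{theorem}[A continuum of extinction rates]\label{th.cont}
Let $p$ and $q$ satisfy \eqref{exp} and let $a>\alpha$. There is a positive and radially decreasing $u_0\in W^{1,\infty}(\real^N)$ with $|x|^\sigma u_0(x)\to c_*$ as $|x|\to\infty$, such that $T_e=T_*=1$ and, for some $c>0$,
$$
c(1-t)^a\le\|u(t)\|_\infty\le(1-t)^a, \qquad t\in[0,1).
$$
\end{theorem}

These data are integrable when $q>N/(N+1)$, so the phenomenon also occurs under the standing assumptions of \cite{IL18}. For radially non-increasing data, $T_e=T_*$ is the only case of extinction not covered by Theorem~\ref{th.rate}, as the next result shows.

\begin{corollary}[Radially non-increasing data]\label{cor.rad}
Assume \eqref{exp} and let $u_0$ be radially symmetric and non-increasing.
\begin{itemize}
\item[(a)] $T_e$ is finite if and only if $\ell$ is finite, and then $T_e\ge T_*$.
\item[(b)] If $q<p-1$ and $T_e>T_*$, then for $t$ close to $T_e$ the set $\{u(t)>0\}$ is a ball whose radius is comparable to $(T_e-t)^{(p-1-q)/(p-2q)}$.
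\item[(c)] If $q=p-1$ and $T_e>T_*$, then $[(2-p)(T_e-t)]^{-1/(2-p)}u(t)$ converges uniformly as $t\to T_e$ to the exponentially decaying profile of \cite[Theorem~2.1]{IL17}.
\end{itemize}
\end{corollary}

Statement (b) gives the exact shrinking rate of the support. In \cite[Theorem~1.4]{ILS17}, under additional flatness and non-degeneracy conditions on $u_0$, the radius is enclosed between two powers of $T_e-t$ with exponents
$$
\frac{p-1-q}{(p-q)(1-q)} \qquad\text{and}\qquad \frac{p(p-1-q)^2}{2(p-q)(p-2q)},
$$
and the exponent in (b) lies strictly between them. The first of these corresponds, through the gradient estimate \eqref{grad} below, to a lower bound on $\|u(t)\|_\infty$ with exponent $1/(1-q)$, which is larger than $\alpha$ in that range. Statement (c) removes the exponential decay assumption from \cite[Theorem~2.2]{IL17}, a relaxation anticipated in that paper.

One case remains open. When $q\le p-1$ and $u_0$ satisfies neither (b) nor (c) in Theorem~\ref{th.rate}, we do not know whether $\|u(t)\|_\infty\ge c(T_e-t)^\alpha$. Proposition~\ref{prop.gen} gives this bound up to a logarithm if $q=p-1$, but only with the exponent $1/(1-q)$ if $q<p-1$. In the latter range some restriction on $u_0$ is needed for the pointwise estimate \eqref{harnack}: two identical compactly supported bumps placed far apart evolve independently and vanish at two different points.

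The proofs use the comparison principle instead of the energy technique of \cite{IL18}. Their main external ingredient is the gradient estimate of \cite{IL12}, which is also a tool in \cite{ILS17,IL18}. Stationary barriers of the same shape as $\Phi$ appear in \cite{IL12,IL17,ILS17}. The supersolution of Lemma~\ref{lem.super} is a perturbation of Hopf's formula \cite{Ho65}, and case (b) uses Alexandrov's reflection in the manner of \cite{AC83}. We finally mention that a continuum of extinction rates governed by the initial tail was found in \cite{FVW11} for the subcritical fast diffusion equation without absorption.

\section{Barriers and the lifetime of the tail}\label{sec.bar}

\subsection{Subsolutions, supersolutions, and known estimates}

Set $\LL W:=\partial_tW-\Delta_pW+|\nabla W|^q$. Subsolutions and supersolutions are meant in the viscosity sense of \cite{OS}, see \cite[Definition~6.1]{IL12}. We only need the following consequence of the definition. Let $W$ be of class $C^1$, with continuous second space derivatives where $\nabla W\ne0$. Then $W$ is a supersolution if $\LL W\ge0$ where $\nabla W\neq0$ and $\partial_tW\ge0$ where $\nabla W=0$. It is a subsolution if the reverse inequalities hold. A supersolution may also have a conical peak, since no test function touches it from below there. If $W$ is a non-increasing function of $r=|x|$, then
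\begin{equation}\label{rad}
\LL W\ge\partial_tW-(p-1)|\partial_rW|^{p-2}\partial_r^2W+|\partial_rW|^q \quad\text{where } \partial_rW\ne0.
\end{equation}

The comparison principle \cite[Theorem~3.9]{OS} will be used in relatively open subsets $D$ of a strip $[t_1,t_2]\times\real^N$. If $W$ is a bounded and uniformly continuous supersolution in $D$, with $u\le W$ at $t=t_1$ and on the relative boundary of $D$, then $u\le W$ in $D$. This follows from the case of the whole space, because the function equal to $\min\{u,W\}$ in $D$ and to $u$ elsewhere is a supersolution. Subsolutions are handled in the same way.

We recall that $0\le u\le\|u_0\|_\infty$, and that $u(t)$ is radially symmetric and non-increasing whenever $u_0$ is \cite[Lemma~2.2]{ILS17}. By \cite[Theorem~1.3(iii)--(v)]{IL12}, there is $\Gamma_0=\Gamma_0(N,p,q)\ge1$ such that, for $t\ge t_0>0$,
\begin{equation}\label{grad}
|\nabla u(t)|\le\Gamma u(t)^{1/(p-q)} \ \text{ a.e. in } \real^N, \qquad \Gamma:=\Gamma_0\Big(1+\|u_0\|_\infty^{1/(\alpha p)}t_0^{-1/p}\Big).
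\end{equation}
The integrability of $u_0$ assumed in \cite{IL12} is not needed for this estimate, as noted in the introduction of \cite{IL24}.

The following identities are used repeatedly:
$$
\alpha-\beta\sigma=1+\sigma=\frac1{1-q}, \quad 1+\beta=\frac{1-q}{p-2q}, \quad q(\alpha+\beta)=\alpha-1, \quad \frac\beta\alpha=\frac1{p-q}-1.
$$
We put $\theta:=p/(p-1)$ and $n:=q-p+2>0$. The function $\Phi$ is of class $C^2$ and, where it is positive,
\begin{equation}\label{Phi}
\Phi'=-\Phi^{1/(p-q)}, \qquad \Phi''=\frac{|\Phi'|^n}{p-q}, \qquad \frac{\Phi}{|\Phi'|}=|\Phi'|^{1-n}=1+\frac\beta\alpha y.
\end{equation}
Integrating \eqref{grad} along segments therefore gives, for $t\ge t_0$,
\begin{equation}\label{spread}
u(t,x)\ge M\,\Phi\big(\Gamma M^{\beta/\alpha}|x-x_0|\big) \qquad\text{if } M:=u(t,x_0)>0.
\end{equation}
For $c>0$, the function $H_c(s,r):=c\,s^{1+\sigma}r^{-\sigma}$ satisfies
\begin{equation}\label{H}
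\partial_sH_c=\Big(\frac{c}{c_*}\Big)^{1-q}|\partial_rH_c|^q, \qquad H_{c_*}(s,r)=\sup_{\xi>0}\{s\xi^q-r\xi\}.
\end{equation}
Finally, for $h>0$ and $t\ge 0$, the function $(s,y)\mapsto h^{-\alpha}u(t+hs,h^{-\beta}y)$ again solves the equation in \eqref{eq1}. When $T_e<\infty$ we write
$$
\tau:=T_e-t, \qquad v(t,y):=\tau^{-\alpha}u(t,\tau^{-\beta}y).
$$

\subsection{Construction of a supersolution}

Our first barrier has a critical tail with the exact constant $c_*$.

\begin{lemma}\label{lem.super}
Let $m\in(q,p-q)$, $a:=m/(m-q)$, and $\kappa:=(p-q-m)/(m-q)$. If $B\ge1$ is large enough, then
$$
W(t,x):=\sup_{\xi>0}\Big\{(1-t)\xi^q-B\big(1+(1-t)^\kappa\big)\xi^m-\xi|x|\Big\}
$$
is a supersolution in $(0,1)\times\real^N$ and $0<W(t,x)\le(1-t)^a$. Moreover, $W(0)$ is Lipschitz continuous and radially decreasing, and $|x|^\sigma W(0,x)\to c_*$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Let $s=1-t\in(0,1]$, $b=B(1+s^\kappa)$, and $G(s,\xi)=s\xi^q-b\xi^m$. Then $\partial_\xi G\ge0$ exactly on $(0,\xi_0]$, where $\xi_0^{m-q}=qs/(mb)\le s$. On this interval $mb\xi^{m-2}\le qs\xi^{q-2}$, so that
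$$
-\partial_\xi^2G=q(1-q)s\xi^{q-2}-m(1-m)b\xi^{m-2}\ge\delta s\xi^{q-2}, \qquad \delta:=q\min\{m-q,1-q\}.
$$
Hence $\partial_\xi G$ is a decreasing diffeomorphism from $(0,\xi_0]$ onto $[0,\infty)$. The supremum is attained at the unique $\xi\in(0,\xi_0]$ with $\partial_\xi G=r$, which depends smoothly on $(s,r)$, and
$$
\partial_rW=-\xi, \qquad \partial_r^2W=-\frac1{\partial_\xi^2G}\le\frac{\xi^{2-q}}{\delta s}, \qquad \partial_tW=-\xi^q+B\kappa s^{\kappa-1}\xi^m.
$$
Since $\xi^{p-q}=\xi^m\xi^{(m-q)\kappa}\le\xi^ms^\kappa$, we deduce from \eqref{rad} that, for $x\ne0$,
$$
\LL W\ge B\kappa s^{\kappa-1}\xi^m-\frac{(p-1)\xi^{p-q}}{\delta s}\ge\Big(B\kappa-\frac{p-1}\delta\Big)s^{\kappa-1}\xi^m.
$$
This is non-negative for large $B$. At $x=0$ there is a conical peak, so $W$ is a supersolution.

Small values of $\xi$ show that $W>0$, while $W\le s\xi_0^q\le s^a$ and $-1\le\partial_rW<0$. Lastly, \eqref{H} and the choice $\xi=(q/r)^{1+\sigma}$ give
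$$
c_*r^{-\sigma}-2B(q/r)^{m(1+\sigma)}\le W(0,x)\le c_*r^{-\sigma},
$$
and $m(1+\sigma)>\sigma$.
\end{proof}

The first assertion below is \cite[Theorem~1.1(a)]{IL18}, now without integrability. The second is the source of our lower bounds.

\begin{corollary}\label{cor.weight}
If $\ell<\infty$, then $T_e<\infty$. Moreover, there is $\varepsilon_0=\varepsilon_0(N,p,q)>0$ such that, if $T_e<\infty$ and $t\in[0,T_e)$, then
\begin{equation}\label{weight}
v(t,y_t)\ge\varepsilon_0(1+|y_t|)^{-\sigma} \quad\text{for some } y_t\in\real^N.
\end{equation}
\end{corollary}

\begin{proof}
Fix $m$ and $B$ in Lemma~\ref{lem.super}. Then $W(0,y)\ge\varepsilon(1+|y|)^{-\sigma}$ for some $\varepsilon>0$. By scaling and comparison,
\begin{equation}\label{life}
h^{-\alpha}u(t,h^{-\beta}y)\le\varepsilon(1+|y|)^{-\sigma} \ \text{ for all } y \quad\Longrightarrow\quad T_e\le t+h.
\end{equation}
If $\ell<\infty$, then $h^{-\alpha}u_0(h^{-\beta}y)\le C\max\{h^{-\alpha},h^{-1-\sigma}\}(1+|y|)^{-\sigma}$, so \eqref{life} applies with $t=0$ and $h$ large. If $T_e<\infty$ and $h=\tau/2$, the conclusion of \eqref{life} is false. Thus $2^\alpha v(t,2^\beta y)>\varepsilon(1+|y|)^{-\sigma}$ for some $y$, which gives \eqref{weight}.
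\end{proof}

\subsection{Construction of a subsolution}

The next lemma limits the height of $u(t)$ on large balls. It will be essential that the constant can be taken arbitrarily close to $c_*$.

\begin{lemma}\label{lem.sub}
For each $c>c_*$ there is $Y_c>0$ such that, if $T_e<\infty$ and $t\in[0,T_e)$, then
$$
\min_{|x|\le R}u(t,x)\le c\,\tau^{1+\sigma}R^{-\sigma} \qquad\text{for all } R\ge Y_c\,\tau^{-\beta}.
$$
\end{lemma}

\begin{proof}
The function $U(s,y):=\tau^{-1-\sigma}R^\sigma u(t+\tau s,Ry)$ vanishes at $s=1$ and solves
\begin{equation}\label{nu}
\partial_sU-\nu\Delta_pU+|\nabla U|^q=0, \qquad \nu:=(R\tau^\beta)^{-1/(1+\beta)}.
\end{equation}
We have to rule out that $U(0,y)\ge c$ for $|y|\le1$ when $\nu$ is small. Fix $c'\in(c_*,c)$, and then $\eta\in(0,1)$ such that $H_{c'}(1+\eta,1-\eta)<c$. Define
$$
\varrho(y):=(\eta^\theta+|y|^\theta)^{1/\theta}, \qquad w(s,y):=c-H_{c'}\big(s+\eta,1-\varrho(y)\big),
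$$
and let $D$ be the set of $(s,y)\in[0,1]\times\real^N$ where $\varrho<1$ and $w>0$. Then $(1,0)\in D$, the closure of $D$ is a compact subset of $\{\varrho<1\}\subset\{|y|<1\}$, and $w=0$ on the relative boundary of $D$.

Since $|\nabla\varrho|\le1$, it follows from \eqref{H} that
$$
\partial_sw+|\nabla w|^q\le-\Big[1-\Big(\frac{c_*}{c'}\Big)^{1-q}\Big]\partial_sH_{c'}\le-\Big[1-\Big(\frac{c_*}{c'}\Big)^{1-q}\Big]c'\eta^\sigma \quad\text{in } D.
$$
On $\overline D$, $w$ is a smooth function of $s$ and $\zeta=|y|^\theta$ with $\partial_\zeta w<0$. Hence $|\nabla w|^{p-2}\nabla w=-|\theta\partial_\zeta w|^{p-1}y$ is of class $C^1$, and $\Delta_pw$ is bounded. Also, $\nabla w$ vanishes only at $y=0$, where $\partial_sw<0$. Thus $w$ is a subsolution to \eqref{nu} in $D$ as soon as $\nu$ is below a threshold depending only on $N$, $p$, $q$, and $c$. If $U(0)\ge c$ in the unit ball, comparison then yields $U(1,0)\ge w(1,0)>0$, a contradiction.
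\end{proof}

\subsection{Disappearance of the tail}

After the time $T_*$, the solution decays like $\Phi$ whatever its initial tail was. For $q<p-1$ and $u_0(x)=O(|x|^{-\sigma-\varepsilon})$, this is the instantaneous shrinking of \cite[Theorem~1.1]{ILS17}.

\begin{lemma}\label{lem.tail}
If $\ell<\infty$ and $t_0>T_*$, there is $K\ge1$ such that
\begin{equation}\label{tail}
u(t,x)\le K\Phi(|x|/K), \qquad t\ge t_0, \ x\in\real^N.
\end{equation}
\end{lemma}

\begin{proof}
Choose $c<c_*$ with $ct_0^{1+\sigma}>\ell$, and set $\eta:=1-(c/c_*)^{1-q}>0$. For $r\ge R$ consider
$$
W:=H+V, \qquad H(t,r):=H_c\big((t_0-t)_+,r\big), \qquad V(r):=K\Phi(r/K).
$$
We take $R$ so large that $u_0\le H(0,\cdot)$ and $|\partial_rH|\le1$ for $r\ge R$. Both $H$ and $V$ are non-increasing in $r$. Therefore \eqref{H} and \eqref{Phi} give
$$
\partial_tW\ge-(1-\eta)|\partial_rW|^q, \qquad V''\le\frac{|\partial_rW|^n}{(p-q)K}, \qquad \partial_r^2H=(1+\sigma)\frac{|\partial_rH|}r.
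$$
If $n\le1$, then $|\partial_rH|/r\le|\partial_rW|^n/R$. If $n>1$, that is, $q>p-1$, the last identity in \eqref{Phi} gives
$$
\frac{|\partial_rH|}r\le|\partial_rW|^n\frac{|V'|^{1-n}}r\le\Big(\frac1R+\frac{\beta}{\alpha K}\Big)|\partial_rW|^n.
$$
Since $p-2+n=q$, we obtain from \eqref{rad} in both cases that
$$
\LL W\ge\Big[\eta-C(p,q)\Big(\frac1R+\frac1K\Big)\Big]|\partial_rW|^q \quad\text{where } \partial_rW\ne0.
$$
Where $\partial_rW=0$ we have $t\ge t_0$ and $\partial_tW=0$.

We now fix $R$ large, and then $K$ large, so that the bracket is positive and $V(R)\ge\|u_0\|_\infty$. By comparison, $u\le W$ for $r\ge R$, while $u\le V(R)\le V(r)$ for $r\le R$. As $H$ vanishes for $t\ge t_0$, \eqref{tail} follows.
\end{proof}

\section{Optimal extinction rates}\label{sec.rate}

We start with the upper bound. By \eqref{spread}, a value $M$ of $u(t)$ is essentially maintained over a distance $M^{-\beta/\alpha}$, and a bump of that height and width cannot disappear in less time than a multiple of $M^{1/\alpha}$.

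\begin{proof}[Proof of Theorem~\ref{th.upper}]
For $t\le T_e/2$ it suffices to use $u\le\|u_0\|_\infty$. Let $t\in[T_e/2,T_e)$ and let $x_0$ be such that $M:=u(t,x_0)>0$. With $\Gamma$ given by \eqref{grad} for $t_0=T_e/2$, the estimate \eqref{spread} shows that
$$
u(t,x)\ge M_1:=\Phi(1)M>0 \qquad\text{for } |x-x_0|\le R:=\Gamma^{-1}M^{-\beta/\alpha}.
$$
In this ball, and for $s\in[t,T_e]$, consider
$$
w(s,x):=M_1\Big(1-\frac{|x-x_0|^\theta}{R^\theta}\Big)-\Lambda(s-t), \qquad \Lambda:=\frac NR\Big(\frac{\theta M_1}R\Big)^{p-1}+\Big(\frac{\theta M_1}R\Big)^q.
$$
The first term in $\Lambda$ equals $-\Delta_pw$ and the second one bounds $|\nabla w|^q$. At $x=x_0$ we have $\partial_sw<0$. Hence $w$ is a subsolution. It lies below $u$ at $s=t$ and is non-positive on the sphere $|x-x_0|=R$, so that
$$
0=u(T_e,x_0)\ge M_1-\Lambda(T_e-t).
$$
Since $M/R=\Gamma M^{1/(p-q)}$ and $\Gamma\ge1$, we have $\Lambda\le C\Gamma^pM^{1-1/\alpha}$ with $C=C(N,p,q)$. Consequently $\Phi(1)M^{1/\alpha}\le C\Gamma^p(T_e-t)$, and $x_0$ was arbitrary.
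\end{proof}

In the rest of this section, constants may depend on $N$, $p$, $q$, $u_0$, and $t_0$.

\begin{proof}[Proof of Theorem~\ref{th.rate}: upper bound when $q>p-1$]
Lemma~\ref{lem.tail} gives $u(t,x)\le C|x|^{-\alpha/\beta}$ for $t\ge t_0$, which is the same as $v(t,y)\le C|y|^{-\alpha/\beta}$. Theorem~\ref{th.upper} gives $v\le C$. Together they imply the upper bound in \eqref{harnack}.
\end{proof}

When $q\le p-1$, the bound \eqref{tail} is not scale invariant and a further argument is needed. We show that a front located far outside the self-similar region must move inwards faster than that region shrinks.

\begin{proof}[Proof of Theorem~\ref{th.rate}: upper bound when $q\le p-1$]
Here $-1<\beta\le0$.

\smallskip
\noindent\textbf{Step 1: monotonicity.} There is $R_0\ge0$, with $R_0=0$ if $\beta<0$, such that
\begin{equation}\label{mono}
u(t,x)\le u(t,x') \qquad\text{whenever } |x'|\le|x|-2R_0.
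\end{equation}
In case (c) this holds with $R_0=0$. In case (b), let $u_0$ vanish outside $B(0,R_0)$. The hyperplane bisecting the segment $[x',x]$ lies at distance
$$
\frac{|x|^2-|x'|^2}{2|x-x'|}\ge\frac{|x|-|x'|}2\ge R_0
$$
from the origin, so $u_0$ vanishes in the half-space containing $x$. Comparing $u$ with its mirror image in that half-space gives \eqref{mono}.

\smallskip
\noindent\textbf{Step 2: choice of constants and boundary values.} The number $\xi_*:=\sigma c_*=q^{1+\sigma}$ satisfies
$$
\alpha c_*-\beta\xi_*=(1+\sigma)c_*=\xi_*^q,
$$
and the derivative of $\xi\mapsto\xi^q+\beta\xi$ at $\xi_*$ is $1+\beta>0$. We may thus fix $\xi>\xi_*$, and then $c>c_*$, such that
\begin{equation}\label{lambda}
\lambda:=(\alpha c-\beta\xi)\,\xi^{-q}\in(0,1).
\end{equation}
We apply Lemma~\ref{lem.sub} with a constant in $(c_*,c)$ and $R=Y\tau^{-\beta}-2R_0$. In view of \eqref{mono} and of $\beta R_0=0$, we obtain, for every large enough $Y$,
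\begin{equation}\label{bdry}
u(t,x)\le c\,Y^{-\sigma}\tau^\alpha \qquad\text{for } t\in[0,T_e) \text{ and } |x|=Y\tau^{-\beta}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: an exterior supersolution.} In the region $z:=|x|\tau^\beta/Y\ge1$, set
$$
W(t,x):=Y^{-\sigma}\tau^\alpha\psi(z), \qquad \psi(z):=c\,\Phi\Big(\frac{\xi(z-1)}c\Big).
$$
Where $\psi>0$, the identities \eqref{Phi} give $0<|\psi'|\le\xi$, $\psi''=C|\psi'|^n$, and
$$
\psi=|\psi'|\Big(\frac c\xi+\frac\beta\alpha(z-1)\Big).
$$
Therefore, by \eqref{lambda},
$$
\alpha\psi+\beta z\psi'=\frac{\alpha c-\beta\xi}{\xi}|\psi'|=\lambda\xi^{q-1}|\psi'|\le\lambda|\psi'|^q.
$$
Inserting this in \eqref{rad}, we find
\begin{align*}
Y^\sigma\tau^{1-\alpha}\LL W&\ge-\alpha\psi-\beta z\psi'+|\psi'|^q-(p-1)Y^{-1/(1+\beta)}|\psi'|^{p-2}\psi''\\
&\ge\big(1-\lambda-CY^{-1/(1+\beta)}\big)|\psi'|^q,
\end{align*}
where $C$ does not depend on $Y$. Where $\psi=0$, both $\nabla W$ and $\partial_tW$ vanish. Thus $W$ is a supersolution for large $Y$, and $u\le W$ on $\{z=1\}$ by \eqref{bdry}.

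It remains to compare $u$ and $W$ at time $t_0$, for which we use \eqref{tail}. If $q<p-1$, then $u(t_0)$ has compact support, and it vanishes on $\{z\ge1\}$ for large $Y$. If $q=p-1$, we need
$$
Ke^{-r/K}\le c\,Y^{-\sigma}(T_e-t_0)^\alpha e^{-\xi(r-Y)/(cY)}, \qquad r\ge Y.
$$
For large $Y$ this holds at $r=Y$, and it extends to $r\ge Y$ because $\xi/(cY)\le1/K$.

Fixing such a $Y$, we conclude that $u\le W$ for $t\in[t_0,T_e)$ and $z\ge1$. In particular,
$$
v(t,y)\le c\,Y^{-\sigma}\Phi\Big(\frac{\xi|y|}{2cY}\Big) \qquad\text{for } |y|\ge2Y.
$$
Since $v$ is bounded by Theorem~\ref{th.upper}, the upper bound in \eqref{harnack} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.rate}: lower bounds]
Let $t\in[t_0,T_e)$ and let $y_t$ be given by \eqref{weight}. By the upper bound just proved,
$$
\varepsilon_0\le K(1+|y_t|)^\sigma\Phi(|y_t|/K).
$$
The right-hand side tends to zero as $|y_t|\to\infty$, since $\alpha/\beta>\sigma$ when $\beta>0$. Hence $|y_t|\le C$, and $1/C\le v(t,y_t)\le C$. If $q<p-1$, then $v(t)$ is radially non-increasing, so the last two bounds remain true with $y_t$ replaced by $0$, and we make this replacement. In terms of $v$, the estimate \eqref{spread} now yields
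$$
v(t,y)\ge\frac1C\,\Phi(C|y-y_t|).
$$
For $q<p-1$ this is the lower bound in \eqref{harnack}. For $q\ge p-1$ we conclude with the inequality $\Phi(y_1+y_2)\ge\Phi(y_1)\Phi(y_2)$, valid for $y_1,y_2\ge0$.

Finally, $\|u(t)\|_k=\tau^{\alpha-N\beta/k}\|v(t)\|_k$, and $\Phi(|\cdot|)$ belongs to $L^1(\real^N)\cap L^\infty(\real^N)$ because $\alpha/\beta>p/(2-p)>N$ when $\beta>0$. The estimates on the norms thus follow from \eqref{harnack}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.rad}]
(a) If $\ell<\infty$, then $T_e<\infty$ by Corollary~\ref{cor.weight}. Conversely, if $T_e<\infty$, Lemma~\ref{lem.sub} at $t=0$ gives $\ell\le c\,T_e^{1+\sigma}$ for every $c>c_*$, that is, $T_*\le T_e$.

(b) This is immediate from \eqref{harnack}.

(c) The convergence is proved in \cite[Theorem~2.2]{IL17} for radially non-increasing data in $W^{1,\infty}(\real^N)$ bounded by $Ce^{-|x|/(p-1)}$. It is therefore enough to establish this bound for $u(t_1)$ at some time $t_1<T_e$. Take $T_*<t_0<t_1<T_e$ with $t_1-t_0\le1$, and let $K$ be given by \eqref{tail}. With $s=t_1-t$ and $A(t_1-t_0)^{\alpha+1}=K$, set
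$$
W:=H+V, \qquad H:=As^{\alpha+1}e^{-r/K}, \qquad V:=A'e^{(\alpha+1)t}e^{-r/(p-1)}.
$$
By \eqref{rad},
$$
\LL W\ge(\alpha+1)\Big(V-\frac Hs\Big)+\frac{K-p+1}{K^2}\,H|\partial_rW|^{p-2},
$$
which is non-negative where $V\ge H/s$. Elsewhere $|\partial_rW|\le\theta H/s$. Since $\alpha(2-p)=1$, the last term is then at least $\delta(Ae^{-r/K})^{p-2}H/s$, with $\delta=\delta(p,K)>0$. So $W$ is a supersolution for $t\in(t_0,t_1)$ and $r>R$, where $R$ does not depend on $A'$. We choose $A'$ such that $V\ge\|u_0\|_\infty$ for $r\le R$. Comparison then gives $u(t_1)\le V(t_1)$, as required.
\end{proof}

We close this section with what we can prove when $q\le p-1$ and no assumption is made on the shape of $u_0$.

\begin{proposition}\label{prop.gen}
Assume \eqref{exp}, $\ell<\infty$, and $T_e>T_*$. There is $c>0$ such that, for $t\in[0,T_e)$ and $\tau=T_e-t$,
$$
\|u(t)\|_\infty\ge c\,\tau^\alpha(1+|\log\tau|)^{-\sigma} \ \text{ if } q=p-1, \qquad \|u(t)\|_\infty\ge c\,\tau^{1/(1-q)} \ \text{ if } q<p-1.
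$$
\end{proposition}

\begin{proof}
Since $\|u(t)\|_\infty$ is positive and non-increasing on $[0,T_e)$, we may assume $t\ge t_0\in(T_*,T_e)$. By \eqref{weight} and \eqref{tail}, the point $x_t=\tau^{-\beta}y_t$ satisfies
$$
\varepsilon_0\tau^\alpha(1+|x_t|\tau^\beta)^{-\sigma}\le u(t,x_t)\le K\Phi(|x_t|/K).
$$
This forces $|x_t|\le C(1+|\log\tau|)$ if $q=p-1$, and $|x_t|\le C$ if $q<p-1$. We insert these bounds in the left-hand side and use $\alpha-\beta\sigma=1/(1-q)$.
\end{proof}

\section{A continuum of extinction rates}\label{sec.cont}

We take the supersolution of Lemma~\ref{lem.super} as initial condition, and bound the solution from below by rounded cones moving down at constant speed.

\begin{proof}[Proof of Theorem~\ref{th.cont}]
Since $a>\alpha$, the number $m:=aq/(a-1)$ lies in $(q,p-q)$, and $a=m/(m-q)$. Let $W$ be given by Lemma~\ref{lem.super} and set $u_0:=W(0)$. Then $\ell=c_*$ and $T_*=1$, and comparison gives $u\le W\le(1-t)^a$.

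For the lower bound, let $\xi\in(0,1)$ and define
$$
\gamma:=\min\Big\{1,\frac q{p-1}\Big\}, \qquad L:=\frac N\gamma\xi^{p-1-q}, \qquad \phi(r):=\xi\int_0^r\Big(\frac{s}{s+L}\Big)^{1/(p-1)}ds.
$$
Regarding $\phi$ as a radial function on $\real^N$, we have
$$
\Delta_p\phi=\xi^{p-1}\Big[\frac L{(r+L)^2}+\frac{N-1}{r+L}\Big]\le\frac{N\xi^{p-1}}{r+L}, \qquad |\phi'|^q\le\xi^q\Big(1-\frac{\gamma L}{r+L}\Big).
$$
By the choice of $L$, these add up to $\Delta_p\phi+|\nabla\phi|^q\le\xi^q$. Consequently,
$$
w(t,x):=(1-t)\xi^q-(2B+1)\xi^m-\phi(|x|)
$$
is a subsolution; note that $\partial_tw<0$ at the critical point $x=0$.

By Bernoulli's inequality, $\phi'(r)\ge\xi-\xi L/[(p-1)(r+L)]$. For $r\le R:=2\xi^{q-1}$ it follows that
$$
\phi(r)\ge\xi r-\frac{\xi L}{p-1}\log\Big(1+\frac RL\Big)\ge\xi r-C\xi^{p-q}\log\big(1+2\xi^{2q-p}\big),
$$
with $C=C(N,p,q)$. As $m<p-q$, there is $\xi_1\in(0,1)$ such that $\phi(r)\ge\xi r-\xi^m$ for $r\le R$ and $\xi\le\xi_1$. For such $\xi$,
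$$
w(t,x)\le\xi^q-2B\xi^m-\xi|x|, \qquad t\ge0, \ |x|\le R.
$$
The right-hand side is at most $u_0(x)$ by the definition of $W$, and it is negative for $|x|=R$. Comparison in $B(0,R)$ therefore gives
$$
u(t,0)\ge(1-t)\xi^q-(2B+1)\xi^m, \qquad t\in[0,1), \ \xi\in(0,\xi_1].
$$
We finally choose $\xi^{m-q}=\varepsilon(1-t)$ with $\varepsilon:=\min\{\xi_1^{m-q},1/(4B+2)\}$, and obtain
$$
u(t,0)\ge\frac12\,\varepsilon^{q/(m-q)}(1-t)^a.
$$
Together with the upper bound, this shows that $T_e=1$ and completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC83} D.~G. Aronson and L.~A. Caffarelli, \emph{The initial trace of a solution of the porous medium equation}, Trans. Amer. Math. Soc., 280 (1983), pp.~351--366.

\bibitem{BLSS02} S.~Benachour, Ph.~Lauren\c{c}ot, D.~Schmitt, and Ph.~Souplet, \emph{Extinction and non-extinction for viscous Hamilton-Jacobi equations in $\real^N$}, Asymptot. Anal., 31 (2002), pp.~229--246.

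\bibitem{FVW11} M.~Fila, J.~L. V\'azquez, and M.~Winkler, \emph{A continuum of extinction rates for the fast diffusion equation}, Commun. Pure Appl. Anal., 10 (2011), pp.~1129--1147.

\bibitem{Ho65} E.~Hopf, \emph{Generalized solutions of non-linear equations of first order}, J. Math. Mech., 14 (1965), pp.~951--973.

\bibitem{IL12} R.~G. Iagar and Ph.~Lauren\c{c}ot, \emph{Positivity, decay, and extinction for a singular diffusion equation with gradient absorption}, J. Funct. Anal., 262 (2012), pp.~3186--3239; arXiv:1104.1513.

\bibitem{IL17} R.~G. Iagar and Ph.~Lauren\c{c}ot, \emph{Self-similar extinction for a diffusive Hamilton-Jacobi equation with critical absorption}, Calc. Var. Partial Differential Equations, 56 (2017); arXiv:1606.01724.

\bibitem{IL18} R.~G. Iagar and Ph.~Lauren\c{c}ot, \emph{Extinction for a singular diffusion equation with strong gradient absorption revisited}, arXiv:1711.09719.

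\bibitem{IL24} R.~G. Iagar and Ph.~Lauren\c{c}ot, \emph{Second order asymptotics and uniqueness for self-similar profiles to a singular diffusion equation with gradient absorption}, arXiv:2406.11518.

\bibitem{ILS17} R.~G. Iagar, Ph.~Lauren\c{c}ot, and C.~Stinner, \emph{Instantaneous shrinking and single point extinction for viscous Hamilton-Jacobi equations with fast diffusion}, Math. Ann., 368 (2017), pp.~65--109; arXiv:1510.00500.

\bibitem{OS} M.~Ohnuma and K.~Sato, \emph{Singular degenerate parabolic equations with applications to the $p$-Laplace diffusion equation}, Comm. Partial Differential Equations, 22 (1997), pp.~381--411.

\end{thebibliography}

\end{document}
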